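# A short proof of uniform stability for the inverse Sturm–Liouville problem in the Sobolev scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchuk and Shkalikov proved that the map from a potential to its Dirichlet eigenvalues and norming constants is bi-Lipschitz, uniformly on natural bounded sets, in the scale of Sobolev spaces. We give a short, self-contained proof. One linear Volterra operator controls the inverse problem, and its adjoint controls the direct problem. A single differentiation formula for this operator gives every order of smoothness. We also show that at half-integer exponents the original data norm needs a correction.

## 1. The theorem

Write $H^\theta=W_2^\theta(0,\pi)$, with norm $\|\cdot\|_\theta$. For real $\sigma\in L^2$, the Dirichlet operator $L_\sigma y=-y''+\sigma'y$ is defined by the form
$$Q(u,w)=\int_0^\pi\big(u'w'-\sigma\,(uw)'\big)$$
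on $H^1_0$. Its eigenvalue equation is
$$-(y^{[1]})'-\sigma y'=\lambda y,\qquad y^{[1]}=y'-\sigma y .$$
Adding a constant to $\sigma$ changes nothing, so we always take $\sigma$ of mean zero.

Suppose the eigenvalues satisfy $0<\lambda_1<\lambda_2<\cdots$. Normalize the eigenfunctions by $y_k^{[1]}(0)=\sqrt{\lambda_k}$ and put $\alpha_k=\int_0^\pi y_k^2$. The spectral data are $F(\sigma)=s$, where
$$s_{2k}=\sqrt{\lambda_k}-k,\qquad s_{2k-1}=\alpha_k-\pi/2\qquad(k\ge1).$$
Let $Y^\theta$ be the space of real $s\in\ell^2$ with finite norm
$$\|s\|_\theta=\|f_s\|_\theta,\qquad f_s(t)=\sum_{k\ge1}(s_{2k-1}\cos2kt+s_{2k}\sin2kt).$$
For $R,\eta,r>0$ and $0<h<1$, put
$$B^\theta(R,\eta)=\{\sigma:\ \|\sigma\|_\theta\le R,\ \lambda_1\ge\eta\},$$
$$\Omega^\theta(r,h)=\{s:\ \|s\|_\theta\le r,\ \ s_2\ge h-1,\ \ s_{2k}-s_{2k+2}\le1-h,\ \ s_{2k-1}\ge h-\tfrac\pi2\ \text{ for all }k\}.$$

**Theorem A.** *The map $F$ is injective, and the following hold for every $\theta\ge0$.*

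*(a) Given $r,h$, there is $R$ with $\Omega^\theta(r,h)\subset F(B^\theta(R,h^2))$.*

*(b) Given $R,\eta$, there are $r,h$ with $F(B^\theta(R,\eta))\subset\Omega^\theta(r,h)$.*

*(c) The estimates*
$$C^{-1}\|F(\sigma)-F(\tilde\sigma)\|_\theta\le\|\sigma-\tilde\sigma\|_\theta\le C\|F(\sigma)-F(\tilde\sigma)\|_\theta$$
*hold with $C=C(\theta,R,\eta)$ when $\sigma,\tilde\sigma\in B^\theta(R,\eta)$, and with $C=C(\theta,r,h)$ when $F(\sigma),F(\tilde\sigma)\in\Omega^\theta(r,h)$.*

For $\theta>0$ this is the main theorem of Savchuk and Shkalikov [1, Theorem 2.15], together with the existence and uniqueness statements it presupposes. Their normalizations $\lambda_1\ge1/2$ and $s_2\ge0$ are covered by ours. As in [1], a whole ball of potentials is handled by adding $cx$ to $\sigma$, which shifts the spectrum by $c$.

The data space $l_D^\theta$ of [1] equals $Y^\theta$, with an equivalent norm, unless $\theta\in\{\frac12,\frac32,\dots\}$. At those exponents the upper bound for $\|\sigma-\tilde\sigma\|_\theta$ in [1] still follows from Theorem A. The lower bound is false in the norm of $l_D^\theta$, and Theorem A is its corrected form. Section 7 proves these statements.

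### Earlier proofs

The proof in [1, 2] is the only one I know for the whole scale. It rests on the theorem that $F$ is a linear map plus a smoothing map. That theorem comes from [3, 4] and uses spectral asymptotics of all orders and nonlinear interpolation (see also [5]). The proof then needs the derivative of $F$, a Riesz basis of products of solutions, and a separate solution of the inverse problem.

Hryniv [6] proved the inverse estimate for $0\le\theta\le1$, including the endpoint $\theta=0$, using the Gelfand–Levitan equation and nonlinear interpolation. In [7] he treated Dirac operators with $L^2$ potentials by Krein's equation. Bondarenko [8] proves uniform stability of non-self-adjoint and higher-order inverse problems at fixed smoothness, by the method of spectral mappings.

### What is new

We substitute $\sigma'=p'+p^2$ and follow the cycle
$$p\ \longmapsto\ G=U_p^*p\ \longmapsto\ \text{spectral data}\ \longmapsto\ \phi\ \longmapsto\ p=U_p\phi .$$
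Here $U_p$ is a linear Volterra operator, and the two middle arrows are handled by the exponential series.

The new step is Lemma 3: if $p\in H^n$, then $U_p$ and $U_p^*$ act on $H^\theta$ for all $\theta\le n+1$. This spare derivative reduces both estimates, for every $\theta$, to $\theta=0$ by induction and *linear* interpolation. No asymptotic expansions, nonlinear interpolation or bases of products of solutions are needed. No result of inverse spectral theory is assumed.

Several ingredients are known, and we reprove what we use. The kernel $g$ and equation (13) are Krein's [9]. Our use of that equation at $\theta=0$ follows [7], and Lemma 2 is a form of a result of Hryniv [10]. The Taylor expansion of perturbed Fourier series is used in [6, 11]. The substitution is Miura's; see [12], and [13] for its use with Krein's equation.

## 2. Sequences

Call a map *controlled* on a set if it is bounded and Lipschitz there. Sums, compositions and bounded multilinear expressions of controlled maps are controlled.

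*Induction on $\theta$* will mean the following. We prove a statement for $\theta=0$, and then deduce it for $\theta>0$ from the statement for the integer $n$ with $n<\theta\le n+1$.

We use linear interpolation in this form [14, Ch. 1]: for $0\le\theta\le n+1$, the norm of an operator on $H^\theta$ is at most a constant times the larger of its norms on $H^0$ and $H^{n+1}$. For example,
$$\|vf\|_\theta\le C\|v\|_{n+1}\|f\|_\theta,\qquad \Big\|\int_0^x vf\Big\|_\theta\le C\|v\|_n\|f\|_\theta\qquad(0\le\theta\le n+1).\tag{1}$$

Put
$$\hat f(\rho)=\int_0^\pi f(t)e^{-2i\rho t}dt,\qquad \mathcal Ff=(\hat f(k))_{k\in\mathbb Z}.$$
Let $X^\theta=\mathcal FH^\theta$, with complex scalars and norm $\|\mathcal Ff\|_\theta=\|f\|_\theta$. Complex conjugation is bounded on $X^\theta$, since it corresponds to $f\mapsto\overline{f(\pi-\cdot)}$. Sequences are multiplied termwise, and $M^\theta$ denotes the Banach algebra of multipliers of $X^\theta$. Thus $X^0=\ell^2$ and $M^0=\ell^\infty$.

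**Lemma 1.** *(i) If $n\ge0$ is an integer and $0\le\theta\le n+1$, then $X^n\subset M^\theta$ continuously. In particular $X^\theta\subset M^\theta$.*

*(ii) On the set of real $b$ with $\|b\|_\theta\le r$ and $\pi/2+b_k\ge h$, the sequence $\gamma=1/(\pi+2b)$ is controlled in $M^\theta$, and $\beta=\gamma-1/\pi$ is controlled in $X^\theta$.*

*Proof.* (i) We have $2ik\hat f(k)=f(0)-f(\pi)+\widehat{f'}(k)$. Hence $x\in X^{n+1}$ if and only if $(kx_k)$ is a constant plus an element of $X^n$, and
$$\|x\|_{n+1}\asymp|x_0|+\|(kx_k)\|_{\mathbb C\oplus X^n}.$$
If $X^n$ is a Banach algebra, this gives $X^n\subset M^{n+1}$, so $X^{n+1}$ is a Banach algebra too. Start from $X^0=\ell^2$, and then interpolate with $X^n\subset M^0$.

(ii) Use induction on $\theta$. The claim about $\gamma$ is clear for $\theta=0$. For $\theta>0$ it follows from (i) and the claim about $\beta$ in $X^n$. In either case $\beta=-\frac2\pi\gamma b$ is then controlled in $X^\theta$. ∎

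For $a\in M^\theta$ define the sampling operator
$$S_af=\big(\hat f(k+a_k)\big)_k=\sum_{j\ge0}\frac{(-2ia)^j}{j!}\,\mathcal F(t^jf).\tag{2}$$
Multiplication by $t$ is bounded on $H^\theta$. The series therefore shows that $a\mapsto S_a\in\mathcal L(H^\theta,X^\theta)$ is controlled on balls of $M^\theta$.

**Lemma 2.** *Let $a$ be real, with $\|a\|_{\ell^2}\le r$ and $1+a_{k+1}-a_k\ge h$ for all $k$. Then $\|S_af\|_{\ell^2}\ge c\|f\|_0$, where $c=c(r,h)>0$.*

*Proof.* Parseval's identity and the mean value inequality give, for any real $a\in\ell^2$,
$$\sqrt\pi\,\|f\|_0\le\|S_af\|_{\ell^2}+\|a\|_{\ell^2}\sup_{\mathbb R}|(\hat f)'|.\tag{3}$$
Since $\sup|(\hat f)'|\le C\|f\|_0$, the operator $S_a$ is injective when $\|a\|_{\ell^2}$ is small.

Suppose the lemma fails, so that $\|f_j\|_0=1$ and $S_{a^{(j)}}f_j\to0$ for some admissible $a^{(j)}$. By (3), there are real $\xi_j$ with $|(\hat f_j)'(\xi_j)|$ bounded away from zero. Translating $\hat f_j$ and the index of $a^{(j)}$ by the same integer, we may assume $\xi_j\in[0,1]$.

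Along a subsequence, $f_j\to f$ weakly and $a^{(j)}\to a\in\ell^2$ coordinatewise. Then $\hat f_j\to\hat f$ locally uniformly in $\mathbb C$. So $f\ne0$, and $\hat f$ vanishes at the distinct points $k+a_k$. By the Paley–Wiener theorem,
$$\hat f(z)\prod_{|k|\le N}\frac{z-k}{z-k-a_k}$$
is the transform of a nonzero function in $L^2(0,\pi)$. It vanishes at $k$ for $|k|\le N$ and at $k+a_k$ for $|k|>N$. For large $N$ this contradicts the injectivity just noted. ∎

## 3. A first-order problem

For real $p\in L^2$ and real $\rho$, let $\psi(x,\rho)$ solve
$$\psi'=i\rho\psi-p\bar\psi,\qquad\psi(0)=1.$$
It never vanishes, and $\psi(x,-\rho)=\overline{\psi(x,\rho)}$. Write $\psi=|\psi|e^{i\omega}$ with $\omega(0)=0$. Then
$$(\log|\psi|)'=-p\cos2\omega,\qquad \omega'=\rho+p\sin2\omega,\qquad (|\psi|^2\partial_\rho\omega)'=|\psi|^2.\tag{4}$$
So, uniformly for $p$ in a ball of $L^2$, both $|\psi|$ and $\partial_\rho\omega(\pi,\rho)$ lie between positive constants, and $\omega(\pi,\rho)-\pi\rho$ is bounded. For $k\in\mathbb Z$ define
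$$\omega(\pi,\rho_k)=\pi k,\qquad \alpha_k=\frac12\int_0^\pi|\psi(x,\rho_k)|^2dx,$$
$$a_k=\rho_k-k,\qquad b_k=\alpha_k-\frac\pi2,\qquad\gamma_k=\frac1{2\alpha_k}.$$
Lemma 5 will show that this agrees with the earlier meaning of $\alpha_k$. On each ball of $L^2$ we obtain constants $C,h>0$ with
$$|a_k|\le C,\qquad\rho_{k+1}-\rho_k\ge h,\qquad\alpha_k\ge h.\tag{5}$$
By the implicit function theorem, each $a_k$ and $b_k$ is real-analytic in $p\in L^2$. Put $\Lambda(p)=(a,b)$, and note that $\Lambda(0)=0$.

Consider pairs $d=(a,b)$ of real sequences in $X^\theta$, with $a$ odd and $b$ even. Let $D^\theta$ be the set of those for which $\rho_k=k+a_k$ increases strictly and $\alpha_k=\pi/2+b_k>0$. This set is open and convex. It is the union of the sets $D^\theta(r,h)$ defined by
$$\|d\|_\theta\le r,\qquad\rho_{k+1}-\rho_k\ge h,\qquad\alpha_k\ge h.$$

**Theorem B.** *For every $\theta\ge0$, $\Lambda$ is a bijection from real $H^\theta$ onto $D^\theta$. It is controlled on each ball and maps the ball into some $D^\theta(r,h)$. Its inverse is controlled on each $D^\theta(r,h)$.*

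### The operator $U_p$

Define functions $g_x\in L^2(0,\pi)$, vanishing for $t>x$, by
$$g_x(t)=p(t)-\int_t^xp(\xi)\,g_\xi(\xi-t)\,d\xi\qquad(0<t<x).\tag{6}$$
Solve this by iteration in $C([0,\pi];L^2)$. The reflection $t\mapsto\xi-t$ is an isometry of $L^2(0,\xi)$. By Cauchy–Schwarz on a simplex, the $j$-th term is therefore a $(j+1)$-linear expression in $p\in L^2$ of norm at most $(\pi^j/j!)^{1/2}$. So $g$ is a power series in $p$, controlled on balls of $L^2$.

Taking the transform of (6) shows that $m=1-\hat g_x(\rho)$ satisfies
$$m'=-pe^{-2i\rho x}\bar m,\qquad m(0)=1.$$
Hence
$$\psi(x,\rho)=e^{i\rho x}\big(1-\hat g_x(\rho)\big).\tag{7}$$
Put $G=g_\pi$ and
$$Uf(x)=U_pf(x)=f(x)-\int_0^xg_x(x-t)f(t)\,dt.$$
Equation (6) at $x=\pi$ says that $G=U^*p$, where $U^*$ is the $L^2$ adjoint.

**Lemma 3.** *Let $n\ge0$ be an integer and $0\le\theta\le n+1$. Then $p\mapsto U_p$ and $p\mapsto U_p^*$ are controlled on balls of $H^n$, with values in $\mathcal L(H^\theta)$.*

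*Proof.* For $f,w\in H^1$ we claim that
$$(Uf)'=U(f')-p\Big(f(0)-\int_0^xp\,Uf\Big),\tag{8}$$
$$(U^*w)'=U^*\Big(w'+p\int_x^\pi pw\Big)+w(\pi)\,G(\pi-\cdot).\tag{9}$$

For $f=e^{-2i\rho t}$ we have $Uf=e^{-2i\rho x}\bar m$. The equation for $m$ gives $m=1-\int_0^xp\,Uf$ and $(Uf)'=-2i\rho\,Uf-pm$, which is (8). These exponentials, with $\rho\in\mathbb R$, span a dense subspace of $H^1$. So (8) holds in general.

Formula (9) is the transpose of (8). For $f\in C_c^\infty(0,\pi)$, formula (8) and integration by parts give
$$\int_0^\pi w\,U(f')=w(\pi)\,Uf(\pi)-\int_0^\pi\Big(w'+p\int_x^\pi pw\Big)Uf,$$
and $Uf(\pi)=-\int_0^\pi G(\pi-t)f(t)\,dt$.

Now $U$ and $U^*$ are controlled in $\mathcal L(H^0)$, because $g$ is controlled. Suppose they are controlled in $\mathcal L(H^j)$ for an integer $j\le n$. Then $G=U^*p$ is controlled in $H^j$. The trilinear map $(u,v,w)\mapsto u\int vw$ is bounded on $H^j$: use Cauchy–Schwarz if $j=0$, and the algebra property if $j\ge1$. So the right sides of (8) and (9) are controlled as operators $H^{j+1}\to H^j$.

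Thus $U$ and $U^*$ are controlled in $\mathcal L(H^{j+1})$, and we reach $H^{n+1}$. Interpolate the linear operators $U_p$, $U_p-U_{\tilde p}$ and their adjoints. ∎

## 4. The direct estimate

Let $p$ range over a ball of $H^\theta$. By Lemma 3, $G=U_p^*p$ is controlled in $H^\theta$. Put
$$u=S_aG,\qquad v=S_a(tG).$$
By (7), $\omega(\pi,\rho)=\pi\rho+\arg m$, where now $m=1-\hat G(\rho)$. By (4), at $\rho=\rho_k$,
$$2\alpha_k=|m|^2\partial_\rho\omega=\pi|m|^2+\operatorname{Im}(\bar m\,\partial_\rho m).$$
That is,
$$b=\operatorname{Re}\big(v-\pi u+\tfrac\pi2\bar uu-\bar uv\big).\tag{10}$$

Now move along a segment $p_\tau=\tilde p+\tau(p-\tilde p)$ in the ball. Differentiating $\omega(\pi,\rho_k)=\pi k$ in $\tau$ gives, coordinatewise,
$$\dot a=\gamma\,\operatorname{Im}\big((1-\bar u)\,S_a\dot G\big).\tag{11}$$
Here $G$ is smooth in $\tau$ with values in $L^2$. Its difference quotients have $H^\theta$ norm at most $C\|p-\tilde p\|_\theta$, so the same bound holds for $\dot G$.

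We show by induction on $\theta$ that $a$ and $b$ are controlled in $X^\theta$. First, $a$ and $\gamma$ are bounded in $M^\theta$. For $\theta=0$ this is (5). For $\theta>0$ it follows from the induction hypothesis, (5) and Lemma 1. By (2), $S_a$ is then bounded, and $u$ is bounded in $X^\theta\subset M^\theta$. So (11) gives
$$\|\dot a\|_\theta\le C\|p-\tilde p\|_\theta.$$

Integrate in $\tau$. The Riemann sums converge coordinatewise, and closed balls of $X^\theta$ are closed under coordinatewise limits by weak compactness. Hence
$$\|a(p)-a(\tilde p)\|_\theta\le C\|p-\tilde p\|_\theta.$$
Since $a(0)=0$, the sequence $a$ is controlled in $X^\theta$. By (2) so are $u$ and $v$, and by (10) so is $b$. Together with (5), this proves the direct half of Theorem B.

## 5. The inverse estimate

### 5.1. Reconstruction in $L^2$

For $d\in D^0$ define the real even function
$$\phi(t)=\sum_{k\in\mathbb Z}\Big(\gamma_ke^{2i\rho_kt}-\frac1\pi e^{2ikt}\Big),\qquad|t|<\pi.$$
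Expanding $e^{2ia_kt}$ gives, on $(0,\pi)$,
$$\phi=\pi\mathcal F^{-1}\beta+\pi\sum_{j\ge1}\frac{(2it)^j}{j!}\,\mathcal F^{-1}(\gamma a^j).\tag{12}$$
The same expansion, applied to tails, shows that the symmetric partial sums defining $\phi$ converge in $L^2$. By (12) and Lemma 1, $\phi$ is controlled in $H^\theta$ on $D^\theta(r,h)$. It is also real-analytic as a map $D^0\to L^2$.

Let $T$ be the operator on $L^2(0,\pi)$ with kernel $\phi(t-\xi)$. On $D^0(r,h)$ the $\gamma_k$ are bounded below, so Parseval's identity and Lemma 2 give
$$\langle(I+T)f,f\rangle=\sum_k\gamma_k|\hat f(\rho_k)|^2\ge c\|f\|_0^2,\qquad 0<c\le1.$$
Let $\chi_x$ be multiplication by the indicator of $(0,x)$. Then $I+\chi_xT\chi_x\ge c$, so Krein's equation
$$(I+\chi_xT\chi_x)\kappa_x=\chi_x\phi\tag{13}$$
has a unique solution.

Regard (13) as one linear equation in $C([0,\pi];L^2)$. Its operator is affine in $\phi$ and has an inverse of norm at most $1/c$. By the resolvent identity, $\kappa$ is controlled on $D^0(r,h)$ and real-analytic on $D^0$. The same is therefore true of the $L^2$-valued map
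$$P(d)(x)=\phi(x)-\int_0^x\kappa_x(x-t)\,\phi(t)\,dt.$$

**Lemma 4.** *If $p\in L^2$ is real and $d=\Lambda(p)$, then $p=U_p\phi=P(d)$.*

*Proof.* Extend $p$ to $(-\pi,\pi)$ as an odd function, and extend $\psi$ by $\psi(-x)=\overline{\psi(x)}$. Consider the operator
$$w\mapsto-i\big(w'(x)+p(x)w(-x)\big),\qquad w(-\pi)=w(\pi).$$
Its second term is symmetric, and compact from $H^1$ to $L^2$. So the operator is self-adjoint with compact resolvent.

By uniqueness for the linear system satisfied by $(w(x),w(-x))$, each eigenfunction is a multiple of $\psi(\cdot,\rho)$. The boundary condition says that $\psi(\pi,\rho)$ is real. Thus the functions $\psi(\cdot,\rho_k)$ form an orthogonal basis of $L^2(-\pi,\pi)$, with squared norms $2/\gamma_k$.

By (7), $\psi(\cdot,\rho)=(I-K)e^{i\rho\,\cdot}$. Here $K$ has an $L^2$ kernel supported in $|\xi|\le|x|$, given by
$$K(x,\xi)=K(-x,-\xi)=\tfrac12g_x\big(\tfrac{x-\xi}2\big)\qquad(|\xi|<x).$$
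By the definition of $\phi$,
$$\sum_k\frac{\gamma_k}2\langle\,\cdot\,,e^{i\rho_k\cdot}\rangle e^{i\rho_k\cdot}=I+\Phi$$
strongly, where $\Phi$ has kernel $\frac12\phi(\frac{x-\xi}2)$. The eigenfunction expansion now reads
$$(I-K)(I+\Phi)(I-K^*)=I.$$

Since $K$ is a Volterra operator, its Neumann series converges, and $\Phi-K-K\Phi=\sum_{j\ge1}(K^*)^j$. The kernel on the right vanishes for $|\xi|<|x|$. Putting $\xi=x-2t$ gives
$$g_x(t)+\int_0^x\phi(t-\zeta)g_x(\zeta)\,d\zeta=\phi(t)\qquad\text{for a.e. }0<t<x<\pi.\tag{14}$$
This is (13), so $g=\kappa$ and $P(d)=U_p\phi$.

Finally, replace $g_x(t)$ in (14) by the right side of (6). For almost every $t$, the resulting identity is continuous in $x\in[t,\pi]$. Letting $x\downarrow t$ gives $p(t)=U_p\phi(t)$. ∎

### 5.2. Surjectivity

Lemma 4 says that $P\circ\Lambda=\mathrm{id}$. We show that $\Lambda\circ P=\mathrm{id}$.

Since $P(d)-\phi=O(\|d\|_0^2)$, formula (12) gives
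$$P'(0)(a,b)=\frac2\pi\,tA-\frac2{\pi^2}B,\qquad A=\sum ia_ke^{2ikt},\quad B=\sum b_ke^{2ikt}.$$
Here $A$ and $B$ range over all real $L^2$ functions that are, respectively, odd and even about $\pi/2$. The odd part of $P'(0)(a,b)$ is $A$, and the even part then determines $B$. So $P'(0)$ is an isomorphism, and $P$ is injective near $0$.

Since $P(\Lambda Pd)=Pd$ and $\Lambda Pd\to0$ as $d\to0$, we get $\Lambda Pd=d$ for small $d$. Now take any $d\in D^0$. Each coordinate of $\Lambda P(\tau d)-\tau d$ is real-analytic in $\tau\in[0,1]$ and vanishes for small $\tau$. Hence it vanishes at $\tau=1$. This proves Theorem B for $\theta=0$.

### 5.3. All exponents

Use induction on $\theta$. On $D^\theta(r,h)$, the function $p=P(d)$ is controlled in $H^n$ by the induction hypothesis. By Lemma 3, $U_p$ is controlled in $\mathcal L(H^\theta)$. By (12), $\phi$ is controlled in $H^\theta$. Hence $p=U_p\phi$ is controlled in $H^\theta$. Theorem B is proved. ∎

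## 6. Proof of Theorem A

Let $\mu(p)$ be the function $p+\int_0^xp^2$ minus its mean. By (1), $\mu$ is controlled on balls of $H^\theta$.

**Lemma 5.** *(i) If $\sigma=\mu(p)$, then $L_\sigma$ has eigenvalues $\rho_k(p)^2$ and norming constants $\alpha_k(p)$, $k\ge1$.*

*(ii) On $B^\theta(R,\eta)$ there is a controlled map $\sigma\mapsto p\in H^\theta$ with $\mu(p)=\sigma$.*

*(iii) Every $\sigma\in L^2$ with $\lambda_1>0$ equals $\mu(p)$ for some $p\in L^2$ with $b_0(p)=0$.*

*Proof.* (i) Integration by parts gives $Q(w,w)=\int(w'-pw)^2$ on $H_0^1$, so $\lambda_1>0$. For $\lambda=\rho^2$ with $\rho>0$, put $z=(y'-py)/\rho$. The eigenvalue equation becomes
$$y'=py+\rho z,\qquad z'=-pz-\rho y.$$
With $y(0)=0$ and $y^{[1]}(0)=\rho$, this says that $z+iy=\psi$. So $y(\pi)=0$ exactly when $\rho=\rho_k$ for some $k\ge1$. In that case $(yz)'=\rho(z^2-y^2)$ gives $\int y^2=\frac12\int|\psi|^2$.

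(ii) For $w\in H_0^1$ we have $\|w\|_\infty^2\le\|w\|_0\|w'\|_0$. Therefore
$$Q(w,w)\ge\tfrac12\|w'\|_0^2-C(R)\|w\|_0^2.$$
Also $Q(w,w)\ge\eta\|w\|_0^2$, so $Q$ is uniformly coercive on $H_0^1$. By Lax–Milgram there is a unique $u\in1+H^1_0$ with $Q(u,w)=0$ for all $w\in H_0^1$. Equivalently, $(u^{[1]})'=-\sigma u'$. Since $Q$ is affine in $\sigma$, the function $u$ is controlled in $H^1$.

Testing with $w=\min(u,0)$ shows that $u\ge0$. At a zero of $u$ we would have $u^{[1]}\ne0$, by uniqueness for the initial value problem. Then $u$ would change sign, because $(ue^{-\int\sigma})'=u^{[1]}e^{-\int\sigma}$. So $u>0$.

Put $p=u'/u$. Then $p-\sigma=u^{[1]}/u$ has derivative $-p^2$. Hence $\mu(p)=\sigma$, and
$$\|p\|_0^2=u^{[1]}(0)-u^{[1]}(\pi)=\int_0^\pi\sigma u'\le C.$$
So $u=\exp\int_0^xp$ is uniformly bounded below, and $p$ is controlled in $L^2$. The constant $u^{[1]}(0)=u'-\sigma u+\int_0^x\sigma u'$ is controlled as well.

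Now use induction on $\theta$. If $p$ is controlled in $H^n$, then $u^{\pm1}=\exp(\pm\int_0^xp)$ are controlled in the Banach algebra $H^{n+1}$. By (1),
$$p=\sigma+u^{-1}\Big(u^{[1]}(0)-\int_0^xu'\sigma\Big)$$
is controlled in $H^\theta$.

(iii) Any positive solution of $(u^{[1]})'=-\sigma u'$ with $u(0)=1$ gives $p=u'/u$ with $\mu(p)=\sigma$. For this $p$ we have $\psi(x,0)=1/u$, so $2\alpha_0=\int_0^\pi u^{-2}$.

Take $u$ from (ii), and put $J(x)=\int_0^xu^{-2}$ and $c=1/\pi-1/J(\pi)$. Then $u_1=u(1+cJ)$ is another solution with $u_1(0)=1$. It is positive because $1+cJ(\pi)=J(\pi)/\pi>0$. Finally,
$$\int_0^\pi u_1^{-2}=\frac{J(\pi)}{1+cJ(\pi)}=\pi.\qquad∎$$

*Proof of Theorem A.* For $s\in Y^\theta$ define $d(s)=(a,b)$ by
$$a_0=b_0=0,\qquad a_{\pm k}=\pm s_{2k},\qquad b_{\pm k}=s_{2k-1}\qquad(k\ge1).$$
Splitting $f_s$ into its odd and even parts about $\pi/2$ shows that $\|d(s)\|_\theta\asymp\|s\|_\theta$. So $d$ maps $\Omega^\theta(r,h)$ into $D^\theta(Cr,h)$. By Theorem B, the map
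$$\Sigma=\mu\circ\Lambda^{-1}\circ d$$
is controlled on $\Omega^\theta(r,h)$. Lemma 5(i) gives $F(\Sigma(s))=s$, which proves (a).

If $\lambda_1(\sigma)>0$, choose $p$ as in Lemma 5(iii). Then $\Lambda(p)=d(F(\sigma))$, so $\Sigma(F(\sigma))=\sigma$. Thus $F$ is injective and $F^{-1}=\Sigma$.

On $B^\theta(R,\eta)$, we obtain $F(\sigma)$ by applying the map of Lemma 5(ii), then applying $\Lambda$, and then discarding $b_0$. By Theorem B, $F$ is controlled there and (b) holds. Parts (a) and (b), with the Lipschitz bounds for $F$ and $\Sigma$, give (c). ∎

## 7. Comparison with the spaces $l_D^\theta$

Let $N$ be the integer with $N-\frac12\le\theta<N+\frac12$. In [1],
$$l_D^\theta=l_2^\theta\oplus\operatorname{span}\{\mathbf e_1,\dots,\mathbf e_N\},$$
with the direct sum norm, where $l_2^\theta$ has norm $(\sum k^{2\theta}|s_k|^2)^{1/2}$. The sequence $\mathbf e_j$ has entries $(2k)^{-j}$ in positions $2k$ if $j$ is odd, and in positions $2k-1$ if $j$ is even. Its other entries vanish. We take real scalars.

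**Proposition 6.** *For all $\theta\ge0$, $l_D^\theta\subset Y^\theta$ continuously. If $\theta\ne N-\frac12$, the spaces coincide and their norms are equivalent. If $\theta=N-\frac12$, the norms are not equivalent on $l_D^\theta$.*

*Proof.* The map $s\mapsto f_s$ identifies $l_2^\theta$ with the mean-zero part of the $\pi$-periodic Sobolev space $H^\theta_{\rm per}$. It sends $\mathbf e_j$ to a nonzero multiple of the Bernoulli polynomial $B_j(t/\pi)$. This gives the inclusion.

Put $\Delta_if=f^{(i)}(\pi)-f^{(i)}(0)$. Then $\Delta_iB_j(\cdot/\pi)\ne0$ exactly when $i=j-1$. For $|\theta-N|<\frac12$, the trace theorem [14, Ch. 1, §11] shows that $\Delta_0,\dots,\Delta_{N-1}$ are bounded on $H^\theta$, with common kernel $H^\theta_{\rm per}$. This gives the second claim.

Let $\theta=N-\frac12$. If $f_s$ is smooth on $[0,\pi]$, then $s\in l_D^N\subset l_D^\theta$, and its $\mathbf e_N$-coefficient is a fixed nonzero multiple of $\Delta_{N-1}f_s$. This functional is unbounded in the $H^{N-1/2}$ norm, because $C_c^\infty(0,\pi)$ is dense in $H^{1/2}$ [14, Ch. 1, §11]. ∎

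Thus Theorem A gives [1, Theorem 2.15] in its original norms whenever $\theta$ is not a half-integer. At half-integers, the inclusion $l_D^\theta\subset Y^\theta$ still gives existence and boundedness of the preimages of the data sets of [1]. On those sets it also gives the stability estimate
$$\|\sigma-\tilde\sigma\|_\theta\le C\|s-\tilde s\|_{l_D^\theta}.$$

The reverse estimate fails at half-integers. Take any $s\in l_D^\theta$. For small $\varepsilon$ of a suitable sign, both $\varepsilon s$ and $0$ lie in a given data set of [1]. The reverse estimate and Theorem A would give
$$|\varepsilon|\,\|s\|_{l_D^\theta}\le C\|F^{-1}(\varepsilon s)\|_\theta\le C'|\varepsilon|\,\|s\|_\theta,$$
with $C'$ independent of $s$. This contradicts Proposition 6.
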